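\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\makeatletter
\def\dashint{\operatorname%
{\,\,\text{\bf--}\kern-.98em\DOTSI\intop\ilimits@\!\!}}
\makeatother

\newcommand{\WO}[2]{\overset{\scriptscriptstyle0}{W}\,\!^{#1}_{#2}}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}

\title[A short proof for partially VMO coefficients]
{A short proof of mixed norm solvability for parabolic equations
with partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the unique solvability, in Sobolev spaces with
mixed norms, of second order parabolic equations in which $a^{11}$ is VMO
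in $x$ and the other leading coefficients are VMO in
$x'=(x^2,\dots,x^d)$, with only measurability in the remaining variables.
The only solution estimate quoted is the one for the heat equation.
A random shear of $\bR^d$ transfers it to operators with frozen
coefficients, and a reverse maximal inequality removes the freezing.
All exponents in $(1,\infty)$ are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}                                        \label{eq:main}
Lu := u_t + a^{ij}(t,x) u_{x^i x^j} + b^i(t,x) u_{x^i} + c(t,x) u = f
\end{equation}
in $(0,T)\times\bR^d$, with $u(T,\cdot)=0$ and with $f$ in the mixed norm
space $L_q((0,T),L_p(\bR^d))$. All coefficients are bounded and measurable,
the matrix $(a^{ij})$ is uniformly elliptic, and
\begin{itemize}
\item[(i)] $a^{11}$ is VMO in $x$, with no regularity in $t$;
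\item[(ii)] the other $a^{ij}$ are VMO in $x'=(x^2,\dots,x^d)$, with no
regularity in $(t,x^1)$.
\end{itemize}
D.~Kim \cite[Theorem 2.3]{Kim} proved that this problem is uniquely
solvable in $W^{1,2}_{q,p}$ when $q\ge p\ge2$, the coefficients being
independent of $x'$ if $p=2$. Our purpose is to give a much shorter proof
of this theorem. The proof works for all $p,q\in(1,\infty)$, and the case
$p=2$ needs no extra assumption.

The proof in \cite{Kim} rests on Krylov's theory of coefficients that are
VMO in $x$ \cite{Kr1,Kr2}, on the $L_2$-theory in \cite{KK}, and on mean
oscillation estimates from \cite{Kim0}. Dong \cite{Dong} obtained all
exponents $p=q\in(1,\infty)$ by means of equations in divergence form.
Dong and Kim \cite[Section 6]{DK} then obtained all $p$ and $q$, with
Muckenhoupt weights in both $t$ and $x$. So the range of exponents below
is not new, and \cite{DK} is the closest earlier work. There one starts
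from the unmixed solvability theory for rough coefficients, splits a
solution into two parts, and uses the interior regularity of the
homogeneous part to estimate mean oscillations. A generalized
Fefferman--Stein theorem and extrapolation finish the argument.

Of these steps we keep only the extrapolation. We use no earlier result on
equations with variable coefficients, no H\"older estimates, no auxiliary
solutions, and no sharp functions. Two observations replace them.

The first concerns frozen coefficients, that is, $a^{11}=a^{11}(t)$ and
$a^{ij}=a^{ij}(t,x^1)$. Remove a small multiple of $\Delta_{x'}$ from the
operator. The diffusion generated by what remains moves $\bR^d$ by random
shears, which preserve Lebesgue measure and commute with translations in
$x'$. Along these shears the equation becomes the heat equation in $x'$,
and $u_{x'x'}$ is estimated in every $L_r$ at once. The idea of
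transferring heat equation estimates by random translations, for
coefficients depending on $t$, is due to Krylov; see Krylov and Priola
\cite{KP}, where groups of affine maps are also used. Here the translation
in $x'$ is allowed to depend on $x^1$ in an arbitrary way. The remaining
derivatives are recovered by a dilation, as in \cite{DK0,Dong}.

The second observation is that the estimate for frozen coefficients, in
$L_r$ with $r$ slightly less than $p$, already implies the $L_p$-estimate
for VMO coefficients. The reason is that the maximal operator $M_r$ formed
with $L_r$-averages multiplies the $L_p$-norm of \emph{every} function by a
factor comparable to $(p-r)^{-1/p}$. Hence a term involving only
$M_{p_0}$, with $p_0<p$ fixed, can be absorbed however large its constant
is. This follows from Stein's reverse weak type inequality \cite{St} and is
the mechanism behind Gehring's lemma \cite{Ge,Iw}. We have not seen it used
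in place of the sharp function method or of the comparison method of
Caffarelli and Peral \cite{CP}. Freezing the coefficients for functions
with small support follows \cite{Kr1}, and reaching mixed norms through
weights follows \cite{DK}. We do not treat weights in $x$.

Section \ref{sec:results} contains the assumptions and the theorem. In
Section \ref{sec:Lp} we prove an $L_p$-estimate with a weight in time, and
in Section \ref{sec:proof} we deduce the theorem from it.

We close with some notation. Points of $\bR^{d+1}$ are written as
$(t,x)=(t,x^1,x')$; if $d=1$, the variable $x'$ is absent. The symbols
$u_x$, $u_{xx}$, $u_{x^1x'}$, and so on denote the collections of the
corresponding derivatives, and repeated indices are summed. Both
$(h)_Q$ and $\dashint_Q h$ denote the Lebesgue average of $h$ over $Q$.
The letter $N$ stands for constants that may differ from line to line.

\section{Main results}                                  \label{sec:results}

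\begin{assumption}                                      \label{as:ell}
The functions $a^{ij}=a^{ji}$, $b^i$, and $c$ are measurable on
$\bR^{d+1}$. For some $\delta\in(0,1)$ and $K>0$, and for all
$\vartheta\in\bR^d$,
$$
\delta|\vartheta|^2\le a^{ij}\vartheta^i\vartheta^j
\le\delta^{-1}|\vartheta|^2,\qquad |b^i|\le K,\qquad |c|\le K .
$$
\end{assumption}

Let $B_\rho(x)$ and $B'_\rho(x')$ be the open balls of radius $\rho$ in
$\bR^d$ and $\bR^{d-1}$. Put
$$
Q_\rho(t,x)=[t,t+\rho^2)\times B_\rho(x),
$$
$$
\Lambda_\rho(t,x)=[t,t+\rho^2)\times(x^1-\rho,x^1+\rho)\times B'_\rho(x').
$$
We call $Q=Q_\rho(t,x)$ a cylinder of radius $\rho$ and write
$kQ=Q_{k\rho}(t,x)$. Define
$$
\operatorname{osc}_x(h,Q_\rho(t,x))
=\dashint_{Q_\rho(t,x)}\dashint_{B_\rho(x)}
|h(s,y)-h(s,z)|\,dz\,dy\,ds,
$$
$$
\operatorname{osc}_{x'}(h,\Lambda_\rho(t,x))
=\dashint_{\Lambda_\rho(t,x)}\dashint_{B'_\rho(x')}
|h(s,y)-h(s,y^1,z')|\,dz'\,dy\,ds,
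$$
$$
a^\#_R=\sup\operatorname{osc}_x(a^{11},Q_\rho(t,x))
+\sum_{(i,j)\ne(1,1)}\sup\operatorname{osc}_{x'}(a^{ij},\Lambda_\rho(t,x)),
$$
where the suprema are over $(t,x)\in\bR^{d+1}$ and $\rho\le R$. These are
the quantities used in \cite{Kim}, except that $\operatorname{osc}_{x'}$
is twice as large there.

\begin{assumption}                                      \label{as:vmo}
We have $a^\#_R\le\omega(R)$ for all $R>0$, where $\omega$ is continuous
on $[0,\infty)$ and $\omega(0)=0$.
\end{assumption}

Let $L_{q,p}((S,T)\times\bR^d)=L_q((S,T),L_p(\bR^d))$. The space
$W^{1,2}_{q,p}((S,T)\times\bR^d)$ consists of the functions $u$ for which
$u$, $u_x$, $u_{xx}$, and $u_t$ lie in $L_{q,p}((S,T)\times\bR^d)$, and its
norm is the sum of the four norms. Such a function is continuous in $t$
with values in $L_p(\bR^d)$. The subspace defined by $u(T,\cdot)=0$ is
denoted by $\WO{1,2}{q,p}((S,T)\times\bR^d)$.

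\begin{theorem}                                         \label{thm:main}
Let $p,q\in(1,\infty)$ and $T\in(0,\infty)$, and let Assumptions
\ref{as:ell} and \ref{as:vmo} hold. Then for each
$f\in L_{q,p}((0,T)\times\bR^d)$ equation \eqref{eq:main} has exactly one
solution in $\WO{1,2}{q,p}((0,T)\times\bR^d)$. Every $u$ in this space
satisfies
\begin{equation}                                        \label{eq:est}
\|u\|_{W^{1,2}_{q,p}((0,T)\times\bR^d)}
\le N\|Lu\|_{L_{q,p}((0,T)\times\bR^d)},
\end{equation}
where $N=N(d,p,q,\delta,K,T,\omega)$.

Moreover, there is $\gamma=\gamma(d,p,q,\delta)>0$ such that Assumption
\ref{as:vmo} can be replaced by the condition that $a^\#_R\le\gamma$ for
some $R>0$. In that case $N$ depends on $R$ instead of $\omega$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorem 2.3 of \cite{Kim}. It also contains
Theorem 2.5 there, which concerns $q\le p\le2$ and coefficients with
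$a^\#_R=0$. The half-space results of \cite{Kim} are derived from these two
theorems by reflection, and we do not repeat that argument.
\end{remark}

\section{Parabolic equations in $L_p$ with a weight in time}
                                                        \label{sec:Lp}

Throughout this section Assumption \ref{as:ell} is in force,
$p\in(1,\infty)$ and $K_0\ge1$ are fixed, and $w=w(t)$ is a weight on
$\bR$ with
$$
[w]_{A_p}:=\sup_{I}\,(w)_I\,\big(w^{-1/(p-1)}\big)_I^{p-1}\le K_0,
$$
the supremum being over bounded intervals. We set $d\mu=w(t)\,dx\,dt$ and
$$
\|h\|_r=\Big(\int_{(0,\infty)\times\bR^d}|h|^r\,d\mu\Big)^{1/r},
\qquad
[h]_{r,Q}=\Big(\frac1{\mu(Q)}\int_Q|h|^r\,d\mu\Big)^{1/r}.
$$
We also write $L_0u=u_t+a^{ij}u_{x^ix^j}$. Unless otherwise stated,
constants depend only on $d$, $p$, $\delta$, and $K_0$. In particular,
\emph{they do not depend on the auxiliary exponent $r$}. The weight serves
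only to reach $q\ne p$; for $q=p$ one can take $w=1$.

\begin{theorem}                                         \label{thm:Lp}
There is $\gamma=\gamma(d,p,\delta,K_0)>0$ such that, if $a^\#_R\le\gamma$
for some $R>0$, then for all $u\in C_0^\infty(\bR^{d+1})$
$$
\|u_t\|_p+\|u_{xx}\|_p+\|u_x\|_p\le N\big(\|Lu\|_p+\|u\|_p\big),
$$
where $N=N(d,p,\delta,K_0,K,R)$.
\end{theorem}

The proof comes after five lemmas. We rely on two classical facts.

\smallskip\noindent
(W) \emph{Weights} (see \cite[Section 7.2]{Gr}). There are $p_0\in(1,p)$,
$\theta\in(0,1)$, and $N$, depending only on $p$ and $K_0$, such that
$[w]_{A_{p_0}}\le N$ and $(w^{1/(1-\theta)})_I^{1-\theta}\le N(w)_I$ for
all bounded intervals $I$.

\smallskip
By H\"older's inequality, on every cylinder $Q$ we therefore have
\begin{equation}                                        \label{eq:W1}
(|h|)_Q\le N[h]_{p_0,Q}.
\end{equation}
Taking indicator functions for $h$ shows that $\mu$ is doubling. Likewise,
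if $0\le h\le1$ and $m\ge1$, then
$[h]_{m,Q}^m\le[h]_{1,Q}\le N(h^{1/\theta})_Q^\theta\le N(h)_Q^\theta$, so
that
\begin{equation}                                        \label{eq:W2}
[h]_{m,Q}\le N(h)_Q^{\theta/m}
\end{equation}
with $N$ independent of $m$.

\smallskip\noindent
(H) \emph{The heat equation.} Let $1\le n\le d$, and let
$P_\tau=\exp(\frac\delta2\tau\Delta_z)$ act in $z\in\bR^n$. Let $F(t,z)$
have compact support in $\bR\times\bR^n$ and be bounded together with its
derivatives in $z$. For fixed $i$ and $j$ put
$$
\cT F(t,\cdot)=\int_t^\infty P_{s-t}F_{z^iz^j}(s,\cdot)\,ds .
$$
Then, for all $r\in[p_0,p]$,
\begin{equation}                                        \label{eq:heat}
\int_{\bR^{n+1}}|\cT F|^r\,w\,dz\,dt
\le N\int_{\bR^{n+1}}|F|^r\,w\,dz\,dt .
\end{equation}

\smallskip
For a single $r$ with $w\in A_r$ this is the weighted Calder\'on--Zygmund
theorem for the heat kernel; see \cite{RRT} or \cite[Theorem 1.1]{PST},
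and reverse $t$ and dilate $z$. The Riesz--Thorin theorem between $r=p_0$
and $r=p$, for the fixed measure $w\,dz\,dt$, makes $N$ independent of $r$.

\begin{lemma}                                           \label{lem:shear}
Let $0\le k<d$ and write $x=(y,z)\in\bR^k\times\bR^{d-k}$. Suppose that the
matrix $a=(a^{ij})$ does not depend on $z$ and that its entries with
$i,j\le k$ depend only on $t$. Then for $u\in C_0^\infty(\bR^{d+1})$ and
$r\in[p_0,p]$
$$
\|u_{zz}\|_r\le N\|L_0u\|_r .
$$
\end{lemma}

\begin{proof}
Mollifying $a$ preserves the hypotheses. By dominated convergence we may
therefore assume that $a$ is smooth with bounded derivatives.

Let $J$ be the matrix of the projection $(y,z)\mapsto(0,z)$. Since
$2a-\delta J$ is uniformly positive definite, we can write
$2a-\delta J=\sigma\sigma^*$, where $\sigma(t,y)$ is the lower triangular
Cholesky factor; it is smooth with bounded derivatives. The first $k$ rows
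of $\sigma$ are determined by the entries $a^{ij}$ with $i,j\le k$, so they
form a matrix $\sigma_1(t)$. Denote the remaining rows by $\sigma_2(t,y)$.
Take a $d$-dimensional Wiener process $W_t$, $t\ge0$, with filtration
$\cF_t$, and set
$$
\xi_t=\int_0^t\sigma_1(s)\,dW_s,\qquad
\eta_t(y)=\int_0^t\sigma_2(s,y+\xi_s)\,dW_s,
$$
$$
X_t(x)=\big(y+\xi_t,\ z+\eta_t(y)\big).
$$
By Kolmogorov's criterion we may take $\eta$ continuous in $(t,y)$. For
each $x$ the process $X_t(x)$ satisfies $dX_t=\sigma(t,X_t)\,dW_t$. For
each $t$ and each sample path, the map $x\mapsto X_t(x)$ commutes with
translations in $z$ and, by Fubini's theorem, preserves Lebesgue measure.

Put $f=L_0u$, and let $u_{zz}$ stand for one derivative $u_{z^iz^j}$. Fix
$t\ge0$ and define $h(s,\cdot)=P_{s-t}u_{zz}(s,\cdot)$ for $s\ge t$. This
function is smooth, has bounded derivatives, and vanishes for large $s$.
As $a$ does not depend on $z$,
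$$
h_s+\tfrac12(\sigma\sigma^*)^{lm}h_{x^lx^m}
=h_s-\tfrac\delta2\Delta_zh+a^{lm}h_{x^lx^m}=P_{s-t}f_{zz}(s,\cdot).
$$
It\^o's formula for $h(s,X_s(x))$ now gives
$$
u_{zz}(t,X_t(x))
=-E\Big[\int_t^\infty(P_{s-t}f_{zz})(s,X_s(x))\,ds\ \Big|\ \cF_t\Big].
$$
Let $F(s,x)=f(s,X_s(x))$ for $s\ge0$ and $F=0$ for $s<0$. Because $X_s$
commutes with translations in $z$, the integral above equals
$\cT F(t,x)$, where $y$ and the sample path are parameters. We use in turn
the invariance of Lebesgue measure, Jensen's inequality, \eqref{eq:heat},
and the invariance again:
$$
\|u_{zz}\|_r^r=E\|u_{zz}(t,X_t(x))\|_r^r
\le E\|\cT F\|_r^r\le NE\|F\|_r^r=N\|f\|_r^r .
$$
This proves the lemma.
\end{proof}

We say that a symmetric matrix $\bar a$ is \emph{frozen} if
$\bar a=\bar a(t,x^1)$, $\bar a^{11}=\bar a^{11}(t)$, and the eigenvalues of
$\bar a$ lie in $[\delta^3,\delta^{-3}]$. For such a matrix we set
$\bar Lu=u_t+\bar a^{ij}u_{x^ix^j}$.

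\begin{lemma}                                           \label{lem:model}
If $\bar a$ is frozen, $u\in C_0^\infty(\bR^{d+1})$, and $r\in[p_0,p]$, then
$$
\|u_t\|_r+\|u_{xx}\|_r\le N\|\bar Lu\|_r .
$$
The same is true with $(t_0,\infty)$ in place of $(0,\infty)$ in the norms.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:shear} with $\delta^3$ in place of $\delta$. If $d=1$,
it bounds $u_{xx}$ when we take $k=0$. Let $d\ge2$. Taking $k=1$ we get
$\|u_{x'x'}\|_r\le N\|\bar Lu\|_r$. Next take $k=0$, the operator
$\partial_t+\bar a^{11}(t)\partial_{x^1}^2+\Delta_{x'}$, and the function
$u(t,x^1,\kappa x')$ with $\kappa\ge1$. After changing variables back we find
\begin{align*}
\|u_{x^1x^1}\|_r+\kappa\|u_{x^1x'}\|_r
&\le N\|u_t+\bar a^{11}u_{x^1x^1}+\kappa^2\Delta_{x'}u\|_r\\
&\le N_1\big(\|\bar Lu\|_r+\|u_{x^1x'}\|_r+\kappa^2\|u_{x'x'}\|_r\big),
\end{align*}
where $N_1$ does not depend on $\kappa$. The choice $\kappa=N_1+1$ bounds all
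of $u_{xx}$, and then $u_t=\bar Lu-\bar a^{ij}u_{x^ix^j}$ is bounded as well.
The last assertion follows by a shift in $t$, which does not change
$[w]_{A_p}$.
\end{proof}

\begin{lemma}                                           \label{lem:freeze}
For every cylinder $Q=Q_\rho(t_0,x_0)$ there is a frozen matrix $\bar a$
such that $(|a-\bar a|)_Q\le Na^\#_{2\rho}$.
\end{lemma}

\begin{proof}
Set
$$
\hat a(t,x^1)=\dashint_{B'_\rho(x_0')}a(t,x^1,y')\,dy',\qquad
\alpha(t)=\dashint_{B_{2\rho}(x_0)}a^{11}(t,y)\,dy,
$$
and $\bar a=(\alpha/\hat a^{11})\,\hat a$. This matrix is frozen, because
$\bar a^{11}=\alpha$ and the scalar factor lies in $[\delta^2,\delta^{-2}]$.
The set $\Lambda=\Lambda_\rho(t_0,x_0)$ satisfies
$Q\subset\Lambda\subset2Q$. Hence
$$
(|\hat a^{11}-\alpha|)_\Lambda\le(|a^{11}-\alpha|)_\Lambda\le Na^\#_{2\rho},
$$
and $(|a^{ij}-\hat a^{ij}|)_\Lambda\le a^\#_\rho$ for $(i,j)\ne(1,1)$. It
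remains to note that $|\bar a-\hat a|\le N|\hat a^{11}-\alpha|$.
\end{proof}

For $t\ge0$ we define the maximal function
$$
M_rh(t,x)=\sup\big\{[h]_{r,Q}:\ (t,x)\in Q\subset[0,\infty)\times\bR^d\big\},
$$
where $Q$ runs over cylinders. The next lemma is classical, but its lower
bound is essential for us, so we include the proof.

\begin{lemma}                                           \label{lem:max}
If $1\le r<p$ and $\|h\|_p<\infty$, then
$$
N^{-1}\|h\|_p\le(p-r)^{1/p}\|M_rh\|_p\le N\|h\|_p .
$$
\end{lemma}

\begin{proof}
Let $\varphi=|h|^r$. All sets below are subsets of
$[0,\infty)\times\bR^d$. We claim that, for $\lambda>0$,
\begin{equation}                                        \label{eq:weak}
\begin{aligned}
\lambda\,\mu\{M_1\varphi>\lambda\}
&\le N\int_{\{\varphi>\lambda/2\}}\varphi\,d\mu,\\
\int_{\{\varphi>\lambda\}}\varphi\,d\mu
&\le N\lambda\,\mu\{M_1\varphi>\lambda/N_1\}.
\end{aligned}
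\end{equation}
The first inequality is the Hardy--Littlewood weak type inequality for the
doubling measure $\mu$, applied to $\varphi\mathbf 1_{\{\varphi>\lambda/2\}}$.
For the second, consider the dyadic boxes
$$
4^{n}[i,i+1)\times2^{n}\big(j+[0,1)^d\big),
\qquad n\in\bZ,\quad i=0,1,\dots,\quad j\in\bZ^d .
$$
Along an increasing chain of boxes the $\mu$-averages of $\varphi$ tend to
zero, since $\varphi\in L_{p/r}(\mu)$. So we can select the maximal boxes $C$
on which the $\mu$-average exceeds $\lambda$. They are disjoint and cover
almost all of $\{\varphi>\lambda\}$. By maximality and doubling,
$\int_C\varphi\,d\mu\le N\lambda\mu(C)$. Each $C$ lies in a cylinder
$Q\subset[0,\infty)\times\bR^d$ with $\mu(Q)\le N_1\mu(C)$, so
$M_1\varphi>\lambda/N_1$ on $C$. Summing over $C$ proves the claim.

Now let $\beta=p/r\in(1,p]$, multiply \eqref{eq:weak} by $\lambda^{\beta-2}$,
and integrate in $\lambda$. Since
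$$
\int_0^\infty\lambda^{\beta-1}\mu\{M_1\varphi>\lambda\}\,d\lambda
=\frac{\|M_rh\|_p^p}{\beta},
$$
$$
\int_0^\infty\lambda^{\beta-2}\int_{\{\varphi>\lambda\}}\varphi\,d\mu\,d\lambda
=\frac{\|h\|_p^p}{\beta-1},
$$
and $\beta/(\beta-1)=p/(p-r)$, the lemma follows.
\end{proof}

Our last lemma is a local form of Lemma \ref{lem:model}.

\begin{lemma}                                           \label{lem:local}
Let $\bar a$ be frozen and $u\in C_0^\infty(\bR^{d+1})$. Put
$$
g=|u_t|+|u_{xx}|,\qquad G=M_{p_0}g .
$$
Then for any cylinder $Q=Q_\rho(t_0,x_0)$ with $t_0\ge0$, any
$r\in[p_0,p]$, and any $\varepsilon\in(0,1)$,
$$
[g]_{r,Q}\le N\Big([\bar Lu]_{r,2Q}+\varepsilon[G]_{r,2Q}
+\varepsilon^{-d-2}\inf_QG\Big),
$$
where $N$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
We subtract a mollification of $u$ and then cut off. Fix a function
$\phi(s,y)=\phi_0(s)\phi_1(|y|^2)$ with integral one, where
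$\phi_0\in C_0^\infty(0,1)$ and $\phi_1\in C_0^\infty(-1,1)$. Then
$y^i\phi=-\psi_{y^i}$, where
$\psi(s,y)=\frac12\phi_0(s)\int_{|y|^2}^\infty\phi_1$, and both $\phi$ and
$\psi$ belong to $C_0^\infty((0,1)\times B_1(0))$. Set
$$
u^{(\tau)}(t,x)=\int u(t+\tau^2s,x+\tau y)\,\phi(s,y)\,dy\,ds .
$$
Differentiating in $\tau$ and integrating by parts in $y$, we obtain
$$
\partial_\tau u^{(\tau)}(t,x)
=\tau\int\big(2s\phi\,u_t+\psi\,\Delta u\big)\,dy\,ds,
$$
where $u_t$ and $\Delta u$ are evaluated at $(t+\tau^2s,x+\tau y)$. A
derivative in $x$ can be moved onto $\phi$ and $\psi$ at the cost of a
factor $\tau^{-1}$. With \eqref{eq:W1} this gives, for $t\ge0$,
$$
\tau^{-1}|\partial_\tau u^{(\tau)}(t,x)|+|\partial_\tau u_x^{(\tau)}(t,x)|
\le N(g)_{Q_\tau(t,x)}\le NG(t,x).
$$
Integrate from $0$ to $\tau=\varepsilon\rho$, and keep this value of $\tau$
from now on. For $v=u-u^{(\tau)}$ and $t\ge0$ we get
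\begin{equation}                                        \label{eq:high}
\rho^{-2}|v|+\rho^{-1}|v_x|\le N\varepsilon G .
\end{equation}
If $(t,x)\in2Q$, then $Q_\tau(t,x)\subset3Q$. Hence on $2Q$, again by
\eqref{eq:W1},
\begin{equation}                                        \label{eq:low}
|u^{(\tau)}_t|+|u^{(\tau)}_{xx}|\le N\varepsilon^{-d-2}(g)_{3Q}
\le N\varepsilon^{-d-2}\inf_QG .
\end{equation}

Take $\zeta\in C_0^\infty(\bR^{d+1})$ such that $\zeta=1$ on $Q$, $\zeta=0$
on $\{t\ge t_0\}\setminus2Q$, and
$|\zeta|+\rho|\zeta_x|+\rho^2|\zeta_{xx}|+\rho^2|\zeta_t|\le N$. We have
$$
\bar L(\zeta v)=\zeta\bar Lu-\zeta\bar Lu^{(\tau)}
+2\bar a^{ij}\zeta_{x^i}v_{x^j}+v\bar L\zeta .
$$
By \eqref{eq:high} and \eqref{eq:low}, for $t>t_0$,
$$
|\bar L(\zeta v)|\le N\Big(|\bar Lu|+\varepsilon G
+\varepsilon^{-d-2}\inf_QG\Big)\mathbf 1_{2Q}.
$$
Apply Lemma \ref{lem:model} to $\zeta v$ on $(t_0,\infty)\times\bR^d$ and use
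$\mu(2Q)\le N\mu(Q)$. This gives the asserted bound with $|v_t|+|v_{xx}|$ on
the left instead of $g$. Since $u=v+u^{(\tau)}$, adding \eqref{eq:low}
completes the proof.
\end{proof}

\begin{proof}[\textit{\textbf{Proof of Theorem \ref{thm:Lp}}}]
Let $g$ and $G$ be as in Lemma \ref{lem:local}. Suppose first that $u$
vanishes outside a cylinder $Q^*$ of radius $R/2$. For $r\in[p_0,p)$, to be
chosen later, define $\bar r=(r+p)/2$ and $1/m=1/r-1/\bar r$.

Given a cylinder $Q\subset[0,\infty)\times\bR^d$, let $\bar a$ be the matrix
that Lemma \ref{lem:freeze} assigns to whichever of $2Q$ and $Q^*$ has the
smaller radius. In either case
$$
(|a-\bar a|\mathbf 1_{Q^*})_{2Q}\le Na^\#_R\le N\gamma .
$$
Since $|\bar Lu|\le|L_0u|+N|a-\bar a|\mathbf 1_{Q^*}g$ and $|a-\bar a|\le N$,
H\"older's inequality and \eqref{eq:W2} yield
$$
[\bar Lu]_{r,2Q}\le[L_0u]_{r,2Q}+N\gamma^{\theta/m}[g]_{\bar r,2Q}.
$$
Insert this in Lemma \ref{lem:local} and take the supremum over all $Q$
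containing a given point. We obtain the pointwise inequality
$$
M_rg\le N\big(M_r(L_0u)+\gamma^{\theta/m}M_{\bar r}g
+\varepsilon M_rG+\varepsilon^{-d-2}G\big).
$$
Take the norm $\|\cdot\|_p$ and multiply by $(p-r)^{1/p}$. On the left we use
the lower bound in Lemma \ref{lem:max}. On the right we use the upper bound,
noting that $p-\bar r=(p-r)/2$ and that $\|G\|_p\le N\|g\|_p$. The result is
$$
\|g\|_p\le N_1\|L_0u\|_p
+N_1\big(\varepsilon+\varepsilon^{-d-2}(p-r)^{1/p}+\gamma^{\theta/m}\big)\|g\|_p,
$$
where $N_1$ does not depend on $\varepsilon$, $r$, or $\gamma$. Choose first
$\varepsilon$, then $r$ (which fixes $m$), and then $\gamma$, so that each of
the three terms in parentheses is at most $1/(4N_1)$. As $\|g\|_p<\infty$,
\begin{equation}                                        \label{eq:small}
\|u_t\|_p+\|u_{xx}\|_p\le N\|L_0u\|_p .
\end{equation}

Now let $u\in C_0^\infty(\bR^{d+1})$ be arbitrary. Fix a smooth $\zeta$
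supported in $Q_{R/2}(0,0)$ with $\int|\zeta|^p\,dx\,dt=1$. Apply
\eqref{eq:small} to $u(t,x)\zeta(t-t_1,x-x_1)$, raise to the power $p$, and
integrate over $(t_1,x_1)\in\bR^{d+1}$. By the Leibniz rule and the bound
$|L_0u|\le|Lu|+N(|u_x|+|u|)$,
$$
\|u_t\|_p+\|u_{xx}\|_p\le N\big(\|Lu\|_p+\|u_x\|_p+\|u\|_p\big),
$$
where $N$ now depends also on $K$ and $R$. The usual interpolation
inequality in $L_p(\bR^d)$, applied for each $t$, gives
$\|u_x\|_p\le\kappa\|u_{xx}\|_p+N\kappa^{-1}\|u\|_p$ for all $\kappa>0$.
Taking $\kappa$ small proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}               \label{sec:proof}

We need Rubio de Francia's extrapolation theorem on the real line.

\smallskip\noindent
(E) For $p,q\in(1,\infty)$ there is $K_0=K_0(p,q)$ with the following
property. If $\Phi$ and $\Psi$ are measurable functions on $\bR$ and
$\|\Phi\|_{L_p(w\,dt)}\le N_0\|\Psi\|_{L_p(w\,dt)}$ whenever
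$[w]_{A_p}\le K_0$, then $\|\Phi\|_{L_q(\bR)}\le4N_0\|\Psi\|_{L_q(\bR)}$.

\smallskip
This is what the proof of \cite[Theorem 1.4]{CMP} gives; the form with $K_0$
is recorded in \cite[Theorem 2.5]{DK}.

\begin{proof}[\textit{\textbf{Proof of Theorem \ref{thm:main}}}]
Take $K_0$ from (E) and then $\gamma$ from Theorem \ref{thm:Lp}. Under
Assumption \ref{as:vmo} we have $a^\#_R\le\gamma$ for some $R$ determined by
$\omega$ and $\gamma$. So it suffices to prove the theorem when
$a^\#_R\le\gamma$.

For $u\in C_0^\infty(\bR^{d+1})$ and $t>0$ put
$$
\Phi(t)=\big\|(|u_t|+|u_{xx}|+|u_x|)(t,\cdot)\big\|_{L_p(\bR^d)},
$$
$$
\Psi(t)=\big\|(|Lu|+|u|)(t,\cdot)\big\|_{L_p(\bR^d)},
$$
and let $\Phi=\Psi=0$ for $t\le0$. Theorem \ref{thm:Lp} is the hypothesis of
(E) for this pair. Thus, for $S=0$,
\begin{equation}                                        \label{eq:mixed}
\|u\|_{W^{1,2}_{q,p}((S,\infty)\times\bR^d)}
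\le N\big\||Lu|+|u|\big\|_{L_{q,p}((S,\infty)\times\bR^d)} .
\end{equation}
Our assumptions are invariant under shifts in $t$, so \eqref{eq:mixed} holds
for every $S\in\bR$ with the same $N$. By density it holds for all
$u\in W^{1,2}_{q,p}((S,\infty)\times\bR^d)$.

Let $u\in\WO{1,2}{q,p}((0,T)\times\bR^d)$, extended by zero for $t>T$. For
$S\in[0,T]$, H\"older's inequality and \eqref{eq:mixed} give
\begin{align*}
\|u(S,\cdot)\|_{L_p(\bR^d)}^q
&\le T^{q-1}\int_S^T\|u_t(t,\cdot)\|_{L_p(\bR^d)}^q\,dt\\
&\le N\|Lu\|^q_{L_{q,p}((0,T)\times\bR^d)}
+N\int_S^T\|u(t,\cdot)\|_{L_p(\bR^d)}^q\,dt .
\end{align*}
By Gronwall's inequality,
$\|u(S,\cdot)\|_{L_p(\bR^d)}\le N\|Lu\|_{L_{q,p}((0,T)\times\bR^d)}$ for all
such $S$. Together with \eqref{eq:mixed} for $S=0$, this proves
\eqref{eq:est}, and hence uniqueness.

To prove existence, consider the operators
$(1-\tau)(\partial_t+\Delta)+\tau L$, $\tau\in[0,1]$. They satisfy our
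assumptions with the same $\delta$, $K$, $\gamma$, and $R$, so \eqref{eq:est}
holds for all of them with one constant. For $\tau=0$ and
$f\in C_0^\infty((0,T)\times\bR^d)$, the function
$$
u(t,\cdot)=-\int_t^Te^{(s-t)\Delta}f(s,\cdot)\,ds
$$
is a solution in $\WO{1,2}{q,p}((0,T)\times\bR^d)$. The range of
$\partial_t+\Delta$ is therefore dense in $L_{q,p}((0,T)\times\bR^d)$, and it
is closed by \eqref{eq:est}. The method of continuity now gives solvability
for $\tau=1$, which completes the proof.
\end{proof}

\end{document}
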